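# A short proof that the Galvin–Prikry theorem lies between consecutive hyperjumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marcone and Osso showed that the Galvin–Prikry theorem for Borel sets of rank $n+1$ lies strictly between the $n$-th and $(n+1)$-st hyperjumps. They also showed that a jump ideal containing $X$ and homogeneous sets for all $\Delta^0_{n+1}(X)$ sets contains the $n$-th hyperjump of $X$. We give short direct proofs. The lower bound follows from a combinatorial fact: countably many $\Delta^0_\xi$ colourings can be merged into one. The upper bound is the classical fusion argument, run with effectively closed classes. No $\beta$-models are needed. The same arguments work at transfinite levels, where they give the optimal number of hyperjumps.

## 1. Introduction

Write $[H]^\omega$ for the set of infinite subsets of $H\subseteq\omega$. An infinite set $H$ *lands in* $A\subseteq[\omega]^\omega$ if $[H]^\omega\subseteq A$, and *avoids* $A$ if $[H]^\omega\cap A=\emptyset$. In either case it is *homogeneous* for $A$.

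The problem $\Gamma\text{-}\mathsf{RT}$ asks for a homogeneous set, given a name for $A\in\Gamma$. Its restriction to those $A$ that no set avoids is $\mathsf{wFindHS}_\Gamma$. The hyperjump is denoted by $\mathsf{HJ}$.

We write $P\le^a_W Q$ if there are arithmetical maps $\Phi,\Psi$ such that, for every instance $p$ of $P$, $\Phi(p)$ is an instance of $Q$ and $\Psi(p,y)$ solves $p$ whenever $y$ solves $\Phi(p)$. We write $P\le_{sW}Q$ if the maps are computable and $\Psi$ does not use $p$.

The main result of Marcone and Osso [MO] consists of the following two theorems. The open and clopen cases were classified earlier in [MV].

**Theorem A.** *Let $\mathcal I$ be a Turing jump ideal and $X\in\mathcal I$. If every $\Delta^0_{n+1}(X)$ set has a homogeneous set in $\mathcal I$, then $\mathsf{HJ}^n(X)\in\mathcal I$.*

**Theorem B.** *Let $\Gamma$ be $\mathbf\Sigma^0_{n+1}$, $\mathbf\Pi^0_{n+1}$ or $\mathbf\Delta^0_{n+1}$, and let $P$ be $\Gamma\text{-}\mathsf{RT}$ or $\mathsf{wFindHS}_\Gamma$. Then*
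$$\mathsf{HJ}^n\le^a_W P\le_{sW}\mathsf{HJ}^{n+1},\qquad P\not\le^a_W\mathsf{HJ}^n,\qquad \mathsf{HJ}^{n+1}\not\le^a_W P.$$

### The previous proof

The only proof I know of these theorems is that of [MO].

Its lower bound quotes the analysis of a $\Delta^0_2$ colouring due to Simpson ([Si, VI.6.1], see also [Ta]). It nests this colouring $n$ times, each level using the decoded output of the previous one as an oracle. A simultaneous induction proves that homogeneous sets land and that they decode correctly. Strictness uses further colourings from [Si78]. Suzuki and Yokoyama [SY] prove a related lower bound over $\mathsf{ATR}_0$, using colourings of higher rank.

Its upper bound computes from each hyperjump a coded $\beta$-model with a Skolem function. It then uses that $\beta$-models satisfy $\mathsf{ATR}_0$, that $\mathsf{ATR}_0$ proves the open Ramsey theorem, and Simpson's lemma on chains of $\beta$-models [Si, VII.2.7, V.9.7, VI.6.2].

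### What is new

Our proofs of Theorems A and B quote none of those results. They rest on two elementary lemmas.

* **Lemma 1** merges any sequence of $\Delta^0_\xi$ colourings into one, by a formula that is the same for every $\xi$ and does not mention trees or hyperjumps. The bits of $\mathsf{HJ}^n(X)$ are then read off as the colours of tails of a homogeneous set. The same lemma gives strictness of the lower bound and its transfinite version.
* **Lemma 4** shows that homogeneity for an open set can be secured by an effectively closed condition. This replaces all the model theory.

Lemma 1 also shows that $\mathbf\Delta^0_{n+1}\text{-}\mathsf{RT}$ is parallelizable and strongly Weihrauch equivalent to $\mathsf{wFindHS}_{\mathbf\Delta^0_{n+1}}$. Whether these two problems are equivalent is marked as open in Figures 1 and 2 of [MO]. At transfinite levels we obtain the following.

**Theorem C.** *Let $\alpha<\omega_1^X$.*

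1. *A $\mathsf{HYP}$-ideal containing $X$ and homogeneous sets for all $\Delta^0_{1+\alpha}(X)$ sets contains $\mathsf{HJ}^\alpha(X)$.*
2. *Every $\Sigma^0_{1+\alpha}(X)$ set has a homogeneous set computable from $\mathsf{HJ}^{\alpha+1}(X)$. Every $\omega$-model of $\mathsf{ATR}_0$ containing $\mathsf{HJ}^\alpha(X)$ satisfies that all such sets have homogeneous sets.*
3. *Some $\Delta^0_{1+\alpha}(X)$ set has no homogeneous set computable from $\mathsf{HJ}^\alpha(X)$.*

Part 1 is in [MO]. For $\Sigma^0_{\omega+\gamma}$ sets, the two bounds in part 2 improve those of [MO] from $\omega^{1+\gamma}+1$ and $\omega^{1+\gamma}$ hyperjumps to $\omega+\gamma+1$ and $\omega+\gamma$. We do not revisit the other Weihrauch comparisons or the reverse mathematics in [MO].

**Borrowed ideas.** Bounding paths through trees and comparing two consecutive tails both come from Simpson's colouring. Iterating an approximate hyperjump is from [MO]. Computing jumps from fast-growing functions is classical (see [So]). For finite exponents, colourings can be merged at the cost of raising the exponent [BR]. Passing to inclusion-minimal finite sets is standard in the theory of barriers [To]. Lemma 5 combines the fusion of [GP] with the shrinking of classes familiar from basis theorems.

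## 2. Conventions and classical facts

We identify $f\in[\omega]^\omega$ with its increasing enumeration, so $[\omega]^\omega$ is a closed subspace of Baire space. Inequalities between functions are pointwise. Let $f^{+k}$ be $f$ without its first $k$ elements. For finite $s$, put
$$B/s=\{g\in[\omega]^\omega:s\cup g\in B\}.$$

A *name* is a countable well-founded tree. Each leaf carries a list of basic open sets and denotes their union. Each inner node denotes the union of the complements of the sets at its children. Leaves have rank $0$, and the rank of an inner node is the least ordinal above the ranks of its children.

A $\Sigma^0_{1+\alpha}$-name is a name of rank at most $\alpha$. A $\Delta^0_{1+\alpha}$-name is a pair of such names, for a set and its complement. Lightface classes relative to $X$ are given by $X$-computable names. We use the usual effective closure properties of these classes.

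Let $(T^Y_e)$ be the standard uniformly $Y$-computable list of trees on $\omega$, and let $\mathsf{HJ}(Y)=\{e:T^Y_e\text{ has no infinite path}\}$. Besides König's lemma, Theorems A and B use only these classical facts.

* **Galvin–Prikry** [GP]. For every Borel $A$, every infinite set has a subset homogeneous for $A$. No effective version is assumed.
* **Post.** If one program decides "$f\in C_i$" from $(f\oplus X)^{(n)}$ for all $f$ and $i$, then the $C_i$ are $\Delta^0_{n+1}(X)$, uniformly in $i$ and $X$.
* **Kleene** (see [Sa]). The set $\mathsf{HJ}(Y)$ is $\Pi^1_1(Y)$-complete, uniformly in $Y$. Hence it uniformly computes $Y$ and decides emptiness of $\Pi^0_1(Y)$ classes, and it is not $\Sigma^1_1(Y)$. Also, $\mathsf{HJ}(Z)\le_T\mathsf{HJ}(Y)$ whenever $Z$ is arithmetical in $Y$.

## 3. The lower bound

**Lemma 1 (merging).** *Let $1\le\xi<\omega_1$. From $\Delta^0_\xi$-names for $C_0,C_1,\dots$ one can compute a $\Delta^0_\xi$-name for a set $A$ with the following properties. No set avoids $A$, and if $H$ lands in $A$, then $H^{+(2i+1)}$ is homogeneous for $C_i$ for every $i$.*

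*Proof.* List the sets at all nodes of the given names as $B_0,B_1,\dots$, with $B_{2i}=C_i$. They are uniformly $\Delta^0_\xi$. Each is open or is a union of complements of listed sets of lower rank. Define
$$f\in A\iff \forall e\le f(0)\ \ \forall s\subseteq[0,f(0)]\ \ \bigl(s\cup f^{+1}\in B_e\leftrightarrow s\cup f^{+2}\in B_e\bigr).$$
For each value of $f(0)$ this is a finite Boolean combination of $\Delta^0_\xi$ conditions. So $A$ is $\Delta^0_\xi$, uniformly.

Let $R$ be infinite and $m=\min R$. Finitely many applications of the Galvin–Prikry theorem give $g\subseteq R^{+1}$ homogeneous for every $B_e/s$ with $e\le m$ and $s\subseteq[0,m]$. Then $\{m\}\cup g\in A$, so $R$ does not avoid $A$.

Now let $H$ land in $A$. We first show:

$(*)$ *Within $[H]^\omega$, membership in $B_e$ is unaffected by finitely many changes above $H(e)$.*

It suffices to delete one element $x>H(e)$ from some $f\in[H]^\omega$. Let $m$ be the predecessor of $x$ in $H$, so $m\ge e$. Put $h=\{m\}\cup(f\cap[x,\infty))$ and $s=f\cap[0,m]$. Then $h\in A$, while $s\cup h^{+1}=f$ and $s\cup h^{+2}=f\setminus\{x\}$. This proves $(*)$.

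Next we show, by induction on rank, that membership of $f\in[H]^\omega$ in $B_e$ depends only on $f\cap[0,H(e)]$. By the induction hypothesis the listed sets of lower rank are clopen in $[H]^\omega$, so $B_e$ is open in $[H]^\omega$. Suppose that $f,g\in[H]^\omega$ agree on $[0,H(e)]$ and that $f\in B_e$. By openness,
$$(f\cap[0,N])\cup(g\cap(N,\infty))\in B_e$$
for large $N$. By $(*)$, $g\in B_e$, which completes the induction.

In particular, $H^{+(e+1)}$ is homogeneous for $B_e$. ∎

Say that a statement holds *for all fast $f$* if there is $b\in\omega^\omega$ such that it holds for all $f\in[\omega]^\omega$ with $f\ge b$. Such statements are closed under finite conjunction. Moreover:

**(D)** If each $S_k(f)$ holds for all fast $f$, then so does $\forall k\,S_k(f^{+k})$.

Indeed, given bounds $b_k$, take $b(j)=\max_{k\le j}b_k(j-k)$.

**Corollary 2.** *Suppose one program computes a set $D(f)$ from $(f\oplus X)^{(n)}$ for every $f$, and $D(f)=Z$ for all fast $f$. Then there is a $\Delta^0_{n+1}(X)$ set $A$, avoided by no set, such that $Z\le_T(H\oplus X)^{(n)}$ for every $H$ homogeneous for $A$. The indices of the name and of the reduction depend only on the program.*

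*Proof.* Apply Lemma 1 to $C_i=\{f:i\in D(f)\}$. The set $H^{+(2i+1)}$ is homogeneous for $C_i$. Like every infinite set, it has subsets above any given bound, and hence a subset $f$ with $D(f)=Z$. Therefore
$$i\in Z\iff i\in D\bigl(H^{+(2i+1)}\bigr).$$
The right side is uniformly decidable from $(H\oplus X)^{(n)}$. ∎

**Lemma 3.** *The hypothesis of Corollary 2 holds for $Z=\mathsf{HJ}^n(X)$, with a program independent of $X$.*

*Proof.* Put
$$J_f(Y)=\{e:T^Y_e\text{ has no infinite path}\le f^{+e}\}.$$
By König's lemma, $J_f(Y)$ is uniformly c.e. in $f\oplus Y$. So the $n$-fold iterate $D(f)=J_f^n(X)$ is uniformly computable from $(f\oplus X)^{(n)}$.

A tree with a path has a path $\le f$ for all fast $f$. Thus (D) shows, for each fixed $Y$, that $J_f(Y)=\mathsf{HJ}(Y)$ for all fast $f$. Apply this to $Y=\mathsf{HJ}^k(X)$ for each $k<n$. ∎

**Proof of Theorem A.** Take $A$ from Corollary 2 and Lemma 3, and a homogeneous $H\in\mathcal I$. Then $\mathsf{HJ}^n(X)\le_T(H\oplus X)^{(n)}\in\mathcal I$. ∎

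## 4. The upper bound

A *$Y$-pool* is a nonempty $\Pi^0_1(Y)$ subset of $[\omega]^\omega$ that is closed under taking infinite subsets. An example is $[R]^\omega$ for an infinite $R\le_TY$. Pools are given by their indices. All constructions in this section are uniform in the oracle and the indices.

**Lemma 4.** *Given a $Y$-pool $\mathcal P$ and a $\Sigma^0_1(Y)$ set $U$, the oracle $\mathsf{HJ}(Y)$ finds a $Y$-pool $\mathcal Q\subseteq\mathcal P$ that is contained in $U$ or disjoint from $U$, and tells which.*

*Proof.* Write $U=\{f:f\text{ has an initial segment in }W\}$, where $W$ is a $Y$-computable family of finite sets. Consider
$$\mathcal Q_0=\{f\in\mathcal P: f\text{ has no subset in }W\},$$
$$\mathcal Q_1=\{f\in\mathcal P:\text{every finite }s\subseteq f\text{ with a subset in }W\text{ has an initial segment in }W\}.$$
Both classes are $\Pi^0_1(Y)$ and closed under infinite subsets. Ask $\mathsf{HJ}(Y)$ whether $\mathcal Q_0$ is nonempty. If it is, take $\mathcal Q_0$, which is disjoint from $U$.

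Otherwise every member of $\mathcal P$ has a subset in $W$. Letting $s$ be a long initial segment of $f$ shows that $\mathcal Q_1\subseteq U$. It remains to see that $\mathcal Q_1\ne\emptyset$.

Let $M$ be the family of $\subseteq$-minimal members of $W$, and let $V$ be the open set of all $f$ with an initial segment in $M$. By Galvin–Prikry, some $f\in\mathcal P$ is homogeneous for $V$. It has a subset in $W$, hence one in $M$, so it cannot avoid $V$. Thus $f$ lands in $V$.

Let $s\subseteq f$ be finite with a subset in $W$. Extend $s$ by a tail of $f$ lying above $s$. The resulting set has an initial segment $u\in M$. By minimality, $u$ cannot properly contain $s$, so $u$ is an initial segment of $s$. Hence $f\in\mathcal Q_1$. ∎

A *table* for $B$ on $H$ is a finite set $F$ and a list $L$ of subsets of $F$ such that, for $f\in[H]^\omega$, we have $f\in B\iff f\cap F\in L$. The following is immediate.

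**(T)** If $Y$ computes tables on $H$ for a sequence of sets, then the union of their complements agrees on $[H]^\omega$ with a $\Sigma^0_1(Y)$ set, uniformly.

**Lemma 5 (fusion).** *Let $R\le_TY$ be infinite and let $U_0,U_1,\dots$ be uniformly $\Sigma^0_1(Y)$. Then $\mathsf{HJ}(Y)$ computes an infinite $H\subseteq R$, homogeneous for $U_0$, and tables on $H$ for all the $U_e$.*

*Proof.* Start with $\mathcal P_0=[R]^\omega$. At stage $e$ we have numbers $h_0<\dots<h_{e-1}$ and a $Y$-pool $\mathcal P_e$ whose members lie above them.

Apply Lemma 4 once for each $s\subseteq\{h_0,\dots,h_{e-1}\}$. This gives a $Y$-pool $\mathcal P'_e\subseteq\mathcal P_e$ that is contained in or disjoint from each $U_e/s$. Record the outcomes. Then use $\mathsf{HJ}(Y)$ to find $h_e$ such that
$$\mathcal P_{e+1}=\{g:\min g>h_e\text{ and }\{h_e\}\cup g\in\mathcal P'_e\}$$
is nonempty. The minimum of any member of $\mathcal P'_e$ will do. The class $\mathcal P_{e+1}$ is again a $Y$-pool.

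Let $H=\{h_0,h_1,\dots\}$. For $j\ge e$ and $g\in\mathcal P_{j+1}$ we have $\{h_e,\dots,h_j\}\cup g\in\mathcal P'_e$. Since $\mathcal P'_e$ is closed, it contains $H^{+e}$, and hence all infinite subsets of $H^{+e}$. So the outcomes recorded at stage $e$ form a table for $U_e$ on $H$, with $F=\{h_0,\dots,h_{e-1}\}$. For $e=0$ we get that $H\subseteq R$ and that $H$ is homogeneous for $U_0$. ∎

**Proposition 6.** *Every $\Sigma^0_{n+1}(X)$ set $A$ has*

1. *a homogeneous set uniformly computable from $\mathsf{HJ}^{n+1}(X)$;*
2. *a nonempty $\Pi^0_1(\mathsf{HJ}^n(X))$ class of homogeneous sets.*

*Proof.* We claim that for uniformly $\Sigma^0_{n+1}(X)$ sets $A_e$ there is an infinite $R\le_T\mathsf{HJ}^n(X)$ such that the $A_e$ agree on $[R]^\omega$ with uniformly $\Sigma^0_1(\mathsf{HJ}^n(X))$ sets.

For $n=0$, take $R=\omega$. For $n>0$, write $A_e$ as the union of the complements of uniformly $\Sigma^0_n(X)$ sets $A_{e,j}$. Apply the induction hypothesis to the $A_{e,j}$, then Lemma 5 with $Y=\mathsf{HJ}^{n-1}(X)$, then (T). This proves the claim.

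Now put $Y=\mathsf{HJ}^n(X)$. By the claim, $A$ agrees with a $\Sigma^0_1(Y)$ set $U$ on a $Y$-pool $[R]^\omega$. Lemma 5 with all $U_e=U$ gives part 1. Lemma 4 gives part 2, since every member of the resulting pool is homogeneous for $A$. ∎

## 5. Proof of Theorem B

By restriction and complementation,
$$\mathsf{wFindHS}_{\mathbf\Delta^0_{n+1}}\le_{sW}P\le_{sW}\mathbf\Sigma^0_{n+1}\text{-}\mathsf{RT}.$$
So Corollary 2 and Lemma 3 give $\mathsf{HJ}^n\le^a_WP$, and Proposition 6(1) gives $P\le_{sW}\mathsf{HJ}^{n+1}$.

For the two non-reductions, put $Y=\mathsf{HJ}^n(\emptyset)$. If $p$ is arithmetical, then $\mathsf{HJ}^n(p)$ is arithmetical in $Y$.

**The upper bound is strict.** Suppose $\Phi,\Psi$ witness $\mathsf{HJ}^{n+1}\le^a_W\mathbf\Sigma^0_{n+1}\text{-}\mathsf{RT}$. By Proposition 6(2), the instance $\Phi(\emptyset)$ has a nonempty class $\mathcal Q$ of solutions that is arithmetical in $Y$. Then
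$$i\in\mathsf{HJ}(Y)\iff\exists H\in\mathcal Q\ \ i\in\Psi(\emptyset,H).$$
So $\mathsf{HJ}(Y)$ is $\Sigma^1_1(Y)$, a contradiction.

**The lower bound is strict.** Put
$$K_f(Z)=\{e:\text{program }e\text{ with oracle }Z\text{ halts on }e\text{ within }f(e)\text{ steps}\}.$$
This set is uniformly computable from $f\oplus Z$. For each $Z$, it equals $Z'$ for all fast $f$. Hence
$$D(f)=\bigoplus_k\,(K_{f^{+k}})^k\bigl(J_f^n(\emptyset)\bigr)$$
is uniformly computable from $f^{(n)}$. By (D), it equals $Y^{(\omega)}$ for all fast $f$.

Corollary 2 now gives a computable instance of $P$ all of whose solutions $H$ satisfy $Y^{(\omega)}\le_TH^{(n)}$. No such $H$ is arithmetical in $Y$. But a reduction $P\le^a_W\mathsf{HJ}^n$ would give every computable instance a solution arithmetical in $Y$. ∎

## 6. Transfinite levels: proof of Theorem C

Fix a notation $a\in\mathcal O^X$ for $\alpha$. Write $|b|$ for the ordinal denoted by $b$, and $b+1$ for its successor notation. At a limit notation $b$ with fundamental sequence $(b_k)$, iterated jumps and hyperjumps are joins along that sequence. All recursions below are effective transfinite recursions. "Uniformly" means that indices are computable from $X$ and the notations involved.

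**Parts 1 and 3.** Post's theorem extends to $\alpha$ in the usual way. By recursion, for $\alpha>0$ each bit of $(f\oplus X)^{(a)}$ defines a set of $f$ with a name of rank below $\alpha$. The condition that a program with this oracle gives a specified output is a countable union of finite Boolean combinations of such sets, so it is $\Sigma^0_{1+\alpha}(X)$. Since Lemma 1 holds at every level, Corollary 2 holds with $(\cdot)^{(a)}$ and $\Delta^0_{1+\alpha}$, by the same proof.

Let $D_b(f)=X$ when $|b|=0$, and define
$$D_{b+1}(f)=J_f(D_b(f)),\qquad D_b(f)=\bigoplus_kD_{b_k}(f^{+k})\quad\text{for limit }b.$$
By recursion, $D_b(f)$ is uniformly computable from $(f\oplus X)^{(b)}$. By induction, using (D) at limits, it equals $\mathsf{HJ}^b(X)$ for all fast $f$. So some $\Delta^0_{1+\alpha}(X)$ set has only homogeneous sets $H$ with
$$\mathsf{HJ}^a(X)\le_T(H\oplus X)^{(a)}.$$
The right side is hyperarithmetical in $H\oplus X$, which proves part 1.

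For part 3, put $Y=\mathsf{HJ}^a(X)$. Run the same recursion up to $a+1$ with $K$ in place of $J$ and an arbitrary starting set $Z$. The result $E(f,Z)$ is uniformly computable from $f\oplus Z\oplus X$, and $E(f,Y)=Y^{(a+1)}$ for all fast $f$. Apply Corollary 2 to $E(f,D_a(f))$. The resulting homogeneous sets satisfy $Y^{(a+1)}\le_T(H\oplus X)^{(a)}$, which is impossible if $H\le_TY$.

**Part 2.** Fix an $X$-computable name for $A$ of rank at most $\alpha$. Consider the indexed family of all $B/s$, where $B$ is the set at a node and $s$ is finite. Give $B/s$ the rank of that node. The family is closed under the operations $/s$. Each member is open or is, effectively, a union of complements of members of lower rank.

The oracle $\mathsf{HJ}^b(X)$ uniformly decides which nodes have rank at most $|b|$. For $|b|=0$ these are the leaves, and in general the condition is uniformly hyperarithmetical in $X$.

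For $b\le_{\mathcal O}a$ we compute, uniformly from $\mathsf{HJ}^b(X)$, an infinite set $R_b$ and tables on $R_b$ for all members of rank below $|b|$. We also arrange that $R_b\setminus R_c$ is finite whenever $c<_{\mathcal O}b$. By (T), the tables ensure:

$(\dagger_b)$ *The members of rank at most $|b|$ agree on $[R_b]^\omega$ with uniformly $\Sigma^0_1(\mathsf{HJ}^b(X))$ sets.*

For $|b|=0$, take $R_b=\omega$. At a successor, $(\dagger_b)$ and Lemma 5 give $R_{b+1}\subseteq R_b$ and the required tables.

At a limit $b$, choose increasing elements
$$R_b(k)\in R_{b_0}\cap\dots\cap R_{b_k}.$$
These intersections are infinite by the induction hypothesis. Then $R_b^{+k}\subseteq R_{b_k}$, so $R_b\setminus R_c$ is finite for all $c<_{\mathcal O}b$. Given a member $B$ of rank below $|b|$, find $k$ such that its rank is below $|b_k|$. Every $f\in[R_b]^\omega$ has the form $s\cup g$, where $s$ is a subset of the first $k$ elements of $R_b$ and $g\subseteq R_b^{+k}\subseteq R_{b_k}$. So the finitely many tables for these $B/s$ on $R_{b_k}$ combine into a table for $B$ on $R_b$. This completes the recursion.

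By $(\dagger_a)$, the set $A$ agrees on $[R_a]^\omega$ with a $\Sigma^0_1(\mathsf{HJ}^a(X))$ set $U$. Lemma 5 gives a homogeneous set computable from $\mathsf{HJ}^{a+1}(X)$.

Finally, an $\omega$-model of $\mathsf{ATR}_0$ containing $\mathsf{HJ}^a(X)$ contains $R_a$ and a name for $U$, and it evaluates the well-founded name for $A$ correctly. Since $\mathsf{ATR}_0$ proves that every open set has a homogeneous set inside any given infinite set [Si, V.9.7], the model satisfies that $A$ has a homogeneous set. ∎
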